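# The linearisation theorem from Quillen's Theorem A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hüttemann showed that Waldhausen's linearisation map $A(X)\to K(\mathbf Z[G])$ can be described by fibrewise linearisation over $X$, without the loop group $G$. We give a direct proof. The comma categories of the comparison functors are filtered, so Quillen's Theorem A applies. One argument covers both the linear and the non-linear comparison. It needs no model structure on abelian group objects over $X$ and no approximation theorem.

## 1. Introduction

### The theorem

Let $X$ be a connected pointed simplicial set, $G$ its Kan loop group, and $P\to X$ a universal principal $G$-bundle [K]. Thus $P\to X$ is a surjective Kan fibration, $P$ is weakly contractible, and each $G_k$ is a free group.

Let $(W,H)$ be one of $(X,1)$, $(P,G)$, $(*,G)$. An object of $\mathcal R(W,H)$ is an $H$-simplicial set $Y$ with an equivariant map to $W$ and an equivariant section. We write $Y(w)$ for the fibre over a simplex $w$. The category $\mathcal R^{ab}(W,H)$ consists of the abelian group objects in $\mathcal R(W,H)$. Consider the diagram

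$$
\begin{array}{ccccc}
\mathcal R^{ab}(X)&\xrightarrow{\ \Xi\ }&\mathcal R^{ab}(P,G)&\xrightarrow{\ C\ }&\mathcal R^{ab}(*,G)\\
\uparrow{\scriptstyle\tilde{\mathbf Z}_X}&&\uparrow{\scriptstyle\tilde{\mathbf Z}_P}&&\uparrow{\scriptstyle\tilde{\mathbf Z}_*}\\
\mathcal R(X)&\xrightarrow{\ \Xi\ }&\mathcal R(P,G)&\xrightarrow{\ C\ }&\mathcal R(*,G).
\end{array}\tag{$\dagger$}
$$

The vertical functors take the reduced free abelian group of each fibre, and $\Xi Y=Y\times_XP$. In the lower row $CY=Y/P$. In the upper row $(CY)_k=\bigoplus_{p\in P_k}Y(p)$. The upper right category is that of simplicial $\mathbf Z[G]$-modules.

We use the definitions of [H].

* A *trivial fibration* is a map whose underlying simplicial map is a trivial Kan fibration. A *cofibration* is a map with the left lifting property for these.
* In the lower row, *weak equivalences* are those of underlying simplicial sets.
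* For $Y$ in the upper row and a simplicial map $q\colon E\to W$, define a simplicial abelian group by
$$\Gamma(E;Y)_k=\bigoplus_{e\in E_k}Y(qe).$$
A map $f$ is a *weak equivalence* if $\Gamma(E;f)$ is one for every Kan fibration $E\to W$. (In [H] one tests with $\Gamma(E;-)/\Gamma(W;-)$ for fibrations with a section. This is equivalent: use $E\amalg W$ in one direction and the five lemma in the other.)
* An object is *finitely presentable* (f.p.; "categorically finite" in [H]) if maps out of it commute with filtered colimits. The subscript cf denotes the cofibrant f.p. objects.
* An object is *homotopy finite* if a chain of weak equivalences joins it to a cf object. The subscript hcf denotes the cofibrant homotopy finite objects, in a fixed universe.

**Theorem** ([H, Theorem 2.5.4]). *The diagram $(\dagger)$ commutes up to natural isomorphism. Its restrictions to cf objects and to hcf objects are diagrams of Waldhausen categories and exact functors. In both, every horizontal functor induces an equivalence of $K$-theory spaces.*

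*Moreover $K(\mathcal R(X)_{\rm cf})=A(X)$, and the horizontal equivalences identify the map $A(X)\to K(\mathcal R^{ab}(X)_{\rm cf})$ induced by $\tilde{\mathbf Z}_X$ with Waldhausen's linearisation map.*

### Previous work

Waldhausen proved the comparison in the lower row and suggested the upper row [W, §§2.1, 2.3]. The only proof of the whole theorem known to me is Hüttemann's. It takes a detour, because the right adjoint of $C$ does not preserve finite objects. Its steps are:

1. Extend the Dwyer–Kan model structure on $\mathcal R^{ab}(X)$ [DK], which rests on a Bousfield cardinality argument, to the equivariant case.
2. Characterise cf objects as retracts of finite cell objects.
3. Pass from cf to hcf by Sagave's theorem [S], which rests on a variant of Waldhausen's approximation theorem. Since no generating trivial cofibrations are available, Sagave's proof is adapted using the Dwyer–Kan fibrant replacement.
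4. Compare the hcf categories using the right adjoint.

General invariance theorems [DS, BM] offer another ending. They require a Quillen equivalence or a derived equivalence as input, and the finiteness conditions still have to be matched.

### What is new

We compare the finite categories directly, and steps 1–3 disappear. The space $P$ is a filtered colimit of finite weakly contractible simplicial sets. Substituting these for $P$, one cell at a time, gives Proposition 4. That proposition shows that the comma categories of $wS_nC$ are filtered, and the cf case follows. It also supplies the finiteness statement needed for step 4, which we keep for the hcf case.

The preparatory Lemmas 1 and 2 make the definitions of weak equivalence and cf object explicit. Lemma 2 also fills a gap in [H] concerning retracts (see §6).

### Results used

We use textbook simplicial homotopy theory [GJ]: properness, the functors $\mathrm{sd}$ and $\mathrm{Ex}$, the small object argument, and the realisation lemma for bisimplicial sets. We also use the following.

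* Pointed $G$-simplicial sets and simplicial $\mathbf Z[G]$-modules form simplicial model categories, with fibrations and weak equivalences defined on underlying simplicial sets [Q1, II.4, II.6; GJ, V.2]. In particular, the gluing lemma holds for their cofibrant objects.
* A functor is a homotopy equivalence if all its comma categories are contractible (Theorem A), and filtered categories are contractible [Q2, §1].
* A natural weak equivalence of exact functors induces a homotopy on $K$-theory [W, 1.3.1].
* Finitely generated projective modules over the integral group ring of a free group are free [B]. Section 6 shows that the stable form of this fact is unavoidable, and gives a short proof of that form which can replace the citation.

## 2. Adjunctions and weak equivalences

The six categories are categories of many-sorted algebras, with one sort for each simplex of $W$. Colimits are computed fibrewise. The f.p. objects are those with finitely many generators and relations. They are closed under finite colimits, and every object is a filtered colimit of them [AR, Chapters 1 and 3].

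The forgetful functor to simplicial sets over $W$ has a left adjoint $F$. It is $FK=(K\times H)\amalg W$ in the lower row, and the linearisation of this in the upper row. It takes finite simplicial sets to f.p. objects and injections to cofibrations. *Attaching a $k$-cell* means forming a pushout along $F\partial\Delta^k\to F\Delta^k$. By the small object argument, every cofibration is a retract of a relative cell complex.

All functors in $(\dagger)$ have right adjoints:

* For the vertical functors these are the forgetful functors.
* The functor $\Xi$ is an equivalence, with inverse $Y\mapsto Y/G$.
* The right adjoint of $C$ is $TM=P\times M$. It preserves all colimits, since these are fibrewise.

The right adjoints commute up to isomorphism, so $(\dagger)$ does too. They preserve filtered colimits and trivial fibrations. For $\Xi^{-1}$, the latter holds because a lifting problem over a simplex of $X$ can be lifted to $P$ and solved there. Hence all functors in $(\dagger)$ preserve f.p. objects and cofibrations. So does $\Xi^{-1}$, since $\Xi$ preserves trivial fibrations.

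For a simplicial set $K$ over $P$ and any simplicial set $S$, there are natural isomorphisms

$$CFK\cong FK,\qquad F(P\times S)\cong TFS. \tag{1}$$

The first holds by adjunction. The second is $(p,s,g)\mapsto(pg,s,g)$, linearised in the upper row. Under (1), the counit $CTFS\to FS$ is induced by the projection $P\times S\to S$.

**Lemma 1.** *The weak equivalences of $\mathcal R^{ab}(*,G)$ are those of underlying simplicial sets. In both rows, $\Xi$ and $C$ preserve and detect weak equivalences.*

The linear part is due to Dwyer and Kan [DK, 4.8]. We include a proof.

*Proof.* In the lower row, $Y\to Y/P$ is a weak equivalence because $P$ is weakly contractible. Also, a map of principal $G$-bundles is a weak equivalence on total spaces if and only if it is one on bases.

In the upper row, let $U\to W$ be $P\to X$, $\mathrm{id}_P$ or $\mathrm{id}_*$. Then $\Gamma(U;Y)$ is $C\Xi Y$, $CY$ or $Y$, respectively. Fix a map $f$, and call $E\to W$ *good* if $\Gamma(E;f)$ is a weak equivalence. It suffices to show that if $U$ is good, then so is every Kan fibration over $W$.

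For any simplicial set $S$ we have $\Gamma(E\times S;Y)=\Gamma(E;Y)\otimes\mathbf Z[S]$. Thus $U\times S$ is good. Taking $S=\Delta^1$ shows that goodness is invariant under fibre homotopy equivalence. Since $U$ is weakly contractible, every Kan fibration over $U$ is fibre homotopy equivalent to some $U\times S$, and is therefore good.

Now let $E\to W$ be a Kan fibration. The Čech nerve of the surjection $E\times_WU\to E$ has terms
$$E^{(j)}=E\times_WU\times_W\dots\times_WU\qquad(j+1\text{ factors }U).$$
These are Kan fibrations over $U$, hence good. In each simplicial degree $k$, a set-theoretic section of the surjection gives an extra degeneracy for $\Gamma(E^{(\bullet)};Y)_k\to\Gamma(E;Y)_k$. So the diagonal of $\Gamma(E^{(\bullet)};Y)$ maps to $\Gamma(E;Y)$ by a natural weak equivalence. By the realisation lemma, $E$ is good. ∎

The gluing lemma for cofibrant objects now passes from the right column of $(\dagger)$ to the other columns. Likewise, all vertical functors preserve weak equivalences because $\tilde{\mathbf Z}_*$ does. Thus the cf objects form a diagram of Waldhausen categories and exact functors.

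The equivalence $\Xi$ respects all the structure in both directions, so only $C$ remains to be studied. From now on
$$C\colon\mathcal A\rightleftarrows\mathcal B:T$$
denotes the right-hand adjunction in either row.

## 3. Two facts about finite objects

**Lemma 2.** *If $M\to N$ is a cofibration in $\mathcal B$ and $N$ is f.p., then $N$ is obtained from $M$ by attaching finitely many cells.*

*Proof.* In the lower row, read "$G_k$-module" as "pointed $G_k$-set" and $\bigoplus$ as wedge. In either row, a finitely generated retract of a free $G_k$-module is free. This is clear for pointed sets, and is [B] for $\mathbf Z[G_k]$-modules.

For an inclusion $M\subset N$, let $\mathrm{sk}_k\subset N$ be the subobject generated by $M$ and the simplices of degree at most $k$, with $\mathrm{sk}_{-1}=M$. Put $Q_k=(\mathrm{sk}_k/\mathrm{sk}_{k-1})_k$. The degeneracy operators give a map
$$\theta\colon\bigoplus_{\sigma\colon[m]\twoheadrightarrow[k]}\sigma_!Q_k\longrightarrow(\mathrm{sk}_k/\mathrm{sk}_{k-1})_m,$$
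where $\sigma_!$ is extension of scalars along $\sigma^*\colon G_k\to G_m$. All of this is natural in the inclusion.

For a relative cell complex, $\mathrm{sk}_k/\mathrm{sk}_{k-1}$ is a sum of copies of $F\Delta^k/F\partial\Delta^k$, one for each $k$-cell. So $Q_k$ is free and $\theta$ is bijective. Our cofibration is a retract of such a complex. It is therefore injective, its $\theta$ is bijective, and its $Q_k$ is a retract of a free module.

As $N$ is a quotient of a finite sum of objects $F\Delta^j$, each $Q_k$ is finitely generated, and $N=\mathrm{sk}_d$ for some $d$. Hence $Q_k$ has a finite basis. Lift it to $N_k$. The faces of the lifts lie in $\mathrm{sk}_{k-1}$, so we get a map
$$\mathrm{sk}_{k-1}\cup(\text{one $k$-cell for each basis element})\longrightarrow\mathrm{sk}_k.$$
It is the identity on $\mathrm{sk}_{k-1}$ and induces $\theta$ on the quotients. So it is an isomorphism. ∎

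Thus the cf categories in the right column are Waldhausen's categories of finite cell objects, and $\tilde{\mathbf Z}_*$ is his linearisation functor [W, p. 398].

In $\mathcal R(X)$ the cofibrations are the injections. Each object is the filtered union of its subobjects with finitely many nondegenerate simplices outside $X$, and an f.p. object equals one of these. Hence $\mathcal R(X)_{\rm cf}$ is Waldhausen's $\mathcal R_f(X)$, whose $K$-theory is $A(X)$.

The next lemma is due to Joyal and Wraith [JW]; see [RR] for generalisations.

**Lemma 3.** *Every map $K\to P$ with $K$ finite factors through a finite weakly contractible simplicial set.*

*Proof.* Since $\mathrm{Ex}^\infty P$ is a contractible Kan complex, $K\to\mathrm{Ex}^\infty P$ extends over the cone $cK$. The extension lands in some $\mathrm{Ex}^mP$. By adjunction, $K\to P$ extends to the finite simplicial set
$$K\cup_{\mathrm{sd}^mK}\mathrm{sd}^m(cK).$$
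The iterated last vertex map $\mathrm{sd}^mK\to K$ is a weak equivalence, and $\mathrm{sd}^mK\to\mathrm{sd}^m(cK)$ is injective. So this pushout is weakly equivalent to $\mathrm{sd}^m(cK)\simeq *$. ∎

## 4. The cf case

Fix $n\ge1$. Let $\mathcal A^n$ be the category of diagrams $Y^1\to\dots\to Y^n$ in $\mathcal A$, and define $\mathcal B^n$ likewise. These are again categories of many-sorted algebras, and a diagram with f.p. entries is f.p. Weak equivalences and the functors $C$ and $T$ are defined entrywise.

A *finite flag* is such a diagram of cofibrations between cf objects. Forgetting the choices of quotients identifies $wS_n\mathcal A_{\rm cf}$, up to equivalence, with the category of finite flags and weak equivalences. The same holds for $\mathcal B$.

Let $F^iK$ be the diagram $0\to\dots\to0\to FK=\dots=FK$, with the first $FK$ in position $i$. If $K\subset L$ are finite, then a pushout of a finite flag along $F^iK\to F^iL$ is a finite flag.

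By Lemma 2, every finite flag $M$ in $\mathcal B$ is built from $0$ by finitely many pushouts along maps $F^i\partial\Delta^k\to F^i\Delta^k$. First attach the cells of $M^1$, then those of $M^1\to M^2$, and so on.

**Proposition 4.** *Let $M$ be a finite flag in $\mathcal B$, and let $A\in\mathcal A^n$ be f.p. Every map $A\to TM$ factors as $A\to B\to TM$, where $B$ is a finite flag and the adjoint map $CB\to M$ is a weak equivalence.*

*Proof.* Induct on the number of cells of $M$. If $M=0$, take $B=0$. Otherwise write
$$M=M'\cup_{F^i\partial\Delta}F^i\Delta,\qquad\Delta=\Delta^k,$$
where $M'$ has fewer cells. Given $K\to P$ and a map $F^i(K\times\partial\Delta)\to Y$ in $\mathcal A^n$, put
$$Y\langle K\rangle=Y\cup_{F^i(K\times\partial\Delta)}F^i(K\times\Delta).$$
Since $T$ preserves colimits, (1) gives $TM=(TM')\langle P\rangle$. We replace first $P$ and then $TM'$ by something finite.

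The simplicial set $P$ is the filtered union of its finite subcomplexes. So $A\to TM$ factors through $(TM')\langle K\rangle$ for some finite $K\to P$. By Lemma 3 we may take $K$ weakly contractible; the map $K\to P$ need not be injective.

Write $TM'$ as a filtered colimit of f.p. objects $A_j$. The attaching map $F^i(K\times\partial\Delta)\to TM'$ lifts to some $A_{j_0}$, because its source is f.p. Taking the colimit over the indices under $j_0$, we get
$$(TM')\langle K\rangle=\operatorname{colim}_jA_j\langle K\rangle.$$
Hence the map from $A$ factors through some $A_j\langle K\rangle$. By induction, $A_j\to TM'$ factors through a finite flag $B'$ with $CB'\to M'$ a weak equivalence.

Now $B=B'\langle K\rangle$ is a finite flag, and $A\to TM$ factors through it. By (1), $CB\to M$ is the map of pushouts induced by
$$
\begin{array}{ccccc}
CB'&\longleftarrow&F^i(K\times\partial\Delta)&\rightarrowtail&F^i(K\times\Delta)\\
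\downarrow&&\downarrow&&\downarrow\\
M'&\longleftarrow&F^i\partial\Delta&\rightarrowtail&F^i\Delta.
\end{array}
$$
The middle and right vertical maps are weak equivalences because $K$ is weakly contractible. The gluing lemma in $\mathcal B$ finishes the proof. ∎

**Proof of the theorem for cf objects.** Let $J$ be the comma category of $wS_nC$ over a finite flag $M$. Its objects are finite flags $B$ with a map $B\to TM$ whose adjoint is a weak equivalence. By two-out-of-three and Lemma 1, every map over $TM$ between two such objects is a weak equivalence. So $J$ is a *full* subcategory of $\mathcal A^n/TM$.

Take a finite diagram in $J$, possibly empty, and form its colimit $A\to TM$ in $\mathcal A^n/TM$. The object $A$ is f.p., although it need not be cofibrant. Proposition 4 maps it to an object of $J$, which gives a cocone on the diagram. Thus $J$ is filtered.

By Theorem A, $wS_n\mathcal A_{\rm cf}\to wS_n\mathcal B_{\rm cf}$ is a homotopy equivalence for every $n$, the case $n=0$ being trivial. The realisation lemma shows that $C$ induces an equivalence $K(\mathcal A_{\rm cf})\to K(\mathcal B_{\rm cf})$. ∎

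## 5. The hcf case

Here $T$ serves as a homotopy inverse, as in [W, 2.1.4] and [H].

**The adjunction restricts.** The counit $CTM\to M$ is the projection $P_+\wedge M\to M$ or $\mathbf Z[P]\otimes M\to M$, hence a weak equivalence. By Lemma 1, $T$ therefore preserves weak equivalences. By Lemma 1 and the triangle identity, the unit is a weak equivalence. By (1), $T$ takes cell attachments to cofibrations. As it preserves colimits and retracts, it preserves all cofibrations.

For $M\in\mathcal B_{\rm cf}$, Proposition 4 with $n=1$ and $A=0$ gives a map $B\to TM$ from a cf object whose adjoint is a weak equivalence. The map itself is then a weak equivalence, by the counit and Lemma 1. So $T$, like $C$, preserves homotopy finiteness. Using the unit, we see that $Y$ is homotopy finite if and only if $CY$ is.

**The hcf objects form Waldhausen categories.** We need closure under pushouts along cofibrations. By the previous paragraph it suffices to check this in $\mathcal B$, where the following standard argument applies.

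Let $N$ be fibrant and homotopy finite, and let $A$ be cf. We claim that any map $A\to N$ factors through a weak equivalence $A'\to N$ with $A'$ cf. Choose a weak equivalence $L\to N$ with $L$ cf. By attaching horn fillers, factor it as $L\to L'\to N$ with $L'\to N$ a fibration, necessarily trivial. Lift $A$ to $L'$. Being finitely generated, $A$ lands in a subobject $A'$ obtained from $L$ by finitely many horn fillings. This proves the claim.

Given $N_1\leftarrow N_0\rightarrowtail N_2$ in $\mathcal B_{\rm hcf}$, replace it functorially by a diagram of fibrant objects $N_j'$. Apply the claim to $0\to N_0'$ to obtain $A_0$, and then to $A_0\to N_1'$ and $A_0\to N_2'$. This gives a weakly equivalent diagram $A_1\leftarrow A_0\to A_2$ of cf objects. Its double mapping cylinder is weakly equivalent to $N_1\cup_{N_0}N_2$. It is cf, because the right adjoint of $-\otimes\Delta^1$ preserves filtered colimits, so that $A_0\otimes\Delta^1$ is f.p.

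**Conclusion.** By §2, all functors in $(\dagger)$ restrict to exact functors on hcf objects. So does $T$, and the unit and counit are natural weak equivalences. Hence $C$ and $T$ induce mutually inverse equivalences on $K$-theory. This completes the proof of the theorem. ∎

## 6. Remarks on the algebraic input

These remarks are not needed for the proof above.

**Some such input is necessary.** Allow $G$ to be any constant simplicial group $\pi$, with $P$ a weakly contractible free $\pi$-simplicial set and $X=P/\pi$. For $M\in\mathcal R^{ab}(*,\pi)_{\rm cf}$, the normalised chains $Q_*(M)$ form a bounded complex of finitely generated projective modules. The Euler characteristic defines a homomorphism
$$K_0(\mathcal R^{ab}(*,\pi)_{\rm cf})\to\tilde K_0(\mathbf Z\pi).$$
Constant modules show that it is onto.

It vanishes on the image of $C$. Indeed, $\pi$ freely permutes the summands of the projective module $(CY)_k=\bigoplus_pY(p)$, and these summands are free abelian groups. So $(CY)_k$ is free. The splitting $(CY)_k\cong\bigoplus_{[k]\twoheadrightarrow[j]}Q_j$ then shows inductively that each $Q_k$ is stably free.

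The Kan loop group of a wedge of copies of $\Delta^1/\partial\Delta^1$ is a constant free group. So the theorem *implies* that $\tilde K_0(\mathbf Z\pi)=0$ for free $\pi$. It would also be false for arbitrary models of the loop group, since $\tilde K_0(\mathbf Z[\mathbf Z/23])$ is the nontrivial class group of $\mathbf Z[\zeta_{23}]$ [R].

The proof in [H] never uses freeness of $G_k$. The omission is in its Lemma 2.5.3, which passes from finite cell objects to their retracts without justification. Our Lemma 2 supplies that step.

**Stable freeness suffices.** Suppose we know only that the modules $Q_k$ in Lemma 2 are stably free. Let $M$ be a finite flag of simplicial modules. At each position $i$, add to $M^i,\dots,M^n$ finitely many contractible summands $F\Delta^{k+1}/F\Lambda^{k+1}_0$, enough to make all the $Q_k$ of $M^{i-1}\to M^i$ free (with $M^0=0$).

The resulting flag $M^+$ is built from cells, and the projection $M^+\to M$ is a weak equivalence with a section. So Proposition 4 for $M^+$ implies it for $M$. The flags $B$ it produces are built from cells. Hence §4 also shows that finite cell modules and cf modules have the same $K$-theory, namely that of the finite cell objects of $\mathcal A$.

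**Stable freeness is elementary.** The following is a form of Higman's linearisation trick. Let $Q$ be a finitely generated projective $\mathbf Z\pi$-module with $\pi$ free. An idempotent matrix involves only finitely many letters, so we may assume that $\pi$ has a finite basis $t_1,\dots,t_r$.

Choose a finite presentation of $Q$ with generators $e_j$. Choose a ball $D\subset\pi$ about $1$ containing every group element that occurs in the relations. Let $V\subset Q$ be the subgroup spanned by the $e_jg$ with $g\in D$, and put $V_i=\{v\in V:vt_i\in V\}$. These are finitely generated free abelian groups. Consider
$$0\to\bigoplus_iV_i\otimes\mathbf Z\pi\xrightarrow{\ d\ }V\otimes\mathbf Z\pi\to Q\to0,\qquad d(v\otimes g)=vt_i\otimes g-v\otimes t_ig.$$

In $\operatorname{coker}d$ we have $e_jg\otimes1=e_j\otimes g$ for $g\in D$, by induction on word length. So $e_j\mapsto e_j\otimes1$ defines an inverse to $\operatorname{coker}d\to Q$.

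A nonzero element of the source of $d$ is supported on finitely many edges $\{g,t_ig\}$ of the Cayley tree. Its image is nonzero at any leaf of that finite forest, so $d$ is injective. The sequence is therefore exact. It splits, so $Q$ is stably free.

## References

[AR] J. Adámek, J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.

[B] H. Bass, Projective modules over free groups are free, *J. Algebra* 1 (1964), 367–373.

[BM] A. Blumberg, M. Mandell, Algebraic K-theory and abstract homotopy theory, *Adv. Math.* 226 (2011); arXiv:0708.0206.

[DK] W. Dwyer, D. Kan, Homology with simplicial coefficients, Lecture Notes in Math. 1370 (1989), 143–149.

[DS] D. Dugger, B. Shipley, K-theory and derived equivalences, *Duke Math. J.* 124 (2004); arXiv:math/0209084.

[GJ] P. Goerss, J. Jardine, *Simplicial Homotopy Theory*, Birkhäuser, 1999.

[H] T. Hüttemann, The linearisation map in algebraic K-theory, *Forum Math.*; arXiv:math/0508469.

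[JW] A. Joyal, G. Wraith, Eilenberg–Mac Lane toposes and cohomology, *Contemp. Math.* 30 (1984).

[K] D. Kan, A combinatorial definition of homotopy groups, *Ann. of Math.* 67 (1958), 282–312.

[Q1] D. Quillen, *Homotopical Algebra*, Lecture Notes in Math. 43, 1967.

[Q2] D. Quillen, Higher algebraic K-theory I, Lecture Notes in Math. 341 (1973), 85–147.

[R] D. S. Rim, Modules over finite groups, *Ann. of Math.* 69 (1959), 700–712.

[RR] G. Raptis, J. Rosický, The accessibility rank of weak equivalences, arXiv:1403.3042.

[S] S. Sagave, On the algebraic K-theory of model categories, *J. Pure Appl. Algebra* 190 (2004), 329–340.

[W] F. Waldhausen, Algebraic K-theory of spaces, Lecture Notes in Math. 1126 (1985), 318–419.
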